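\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\defect}{def}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\GG{\mathbb G}
\def\Zl{\mathbb Z_\ell}
\def\Ql{\mathbb Q_\ell}
\def\Ocal{\mathcal O}
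\def\Scal{\mathcal S}
\def\Lcal{\mathcal L}
\def\Mcal{\mathcal M}
\def\Xcal{\mathcal X}
\def\Ccal{\mathcal C}
\def\Zcal{\mathcal Z}
\def\Gh{\hat G}
\def\Bh{\hat B}
\def\Th{\hat T}
\def\Uh{\hat U}
\def\Mh{\hat M}
\def\Gr{\mathcal Gr}
\def\dom{\mathrm{dom}}
\def\Stop{\Sigma^{\mathrm{top}}}

\begin{document}
\title[Integral classes of irreducible components]{Integral cycle classes of irreducible components of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
The $J_b(F)$-orbits of top-dimensional components of an affine Deligne-Lusztig variety $X_\mu(b)$ are counted by a weight space of the dual group. We study the integral structure behind this count. Integration over the components gives linear forms on the weight space, and we compare their span with a lattice defined by a Lang map on the dual group. For unramified Weil restrictions of $\GL_n$, and all $\mu$ and $b$, the orbits give a basis of this lattice. For every unramified group in equal characteristic they give a basis of a sublattice of finite index. For split groups we express the covolume of the lattice as a product over the positive roots.
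\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a non-archimedean local field $F$ with uniformiser $\epsilon$ and residue field $\FF_q$ of characteristic $p$. Write $L$ for its completed maximal unramified extension, $k$ for the residue field of $L$, and $\sigma$ for the Frobenius. Let $G\supset B\supset T$ be a reductive group, a Borel subgroup and a maximal torus over $\Ocal_F$, with Weyl group $W$ and half-sum of positive roots $\rho$. Put $K=G(\Ocal_L)$. The affine Grassmannian $\Gr=\Gr_G$ has $k$-points $G(L)/K$, and two of its points have a relative position $\inv(x,y)\in X_*(T)_\dom$. For $b\in G(L)$ and dominant $\mu$ we consider
\[
X_\mu(b)=\{x\in\Gr\mid \inv(x,b\sigma x)=\mu\}.
\]
This variety is non-empty exactly when $[b]\in B(G,\mu)$. The $\sigma$-centraliser $J_b(F)$ of $b$ permutes the set $\Stop(X_\mu(b))$ of its top-dimensional irreducible components.

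Fix a prime $\ell\ne p$. Let $\Gh\supset\Bh=\Th\Uh$ be the dual group over $\Zl$, and $V_\mu$ its Weyl module with extremal weight $\mu$. Hamacher and Viehmann \cite{HV} attach to $b$ a character $\lambda_G(b)$ of $\Th^\sigma$. We use a Weyl conjugate $\lambda$ of it, defined in Section~\ref{sec weight}. For minuscule $\mu$, \cite[Thm.~1.4]{HV} gives a surjection from the weight basis of $V_\mu(\lambda_G(b))$ to $J_b(F)\backslash\Stop(X_\mu(b))$, and shows in two cases that it is bijective. The general statement, conjectured by Chen and Zhu, is now known, and so are the stabilisers.

\begin{theorem}[Nie \cite{Nie}, Zhou--Zhu \cite{ZZ}, He--Zhou--Zhu \cite{HZZ}]\label{thm known}
Let $[b]\in B(G,\mu)$. The number of $J_b(F)$-orbits on $\Stop(X_\mu(b))$ is the rank of $V_\mu(\lambda)$. Every stabiliser is a parahoric subgroup of maximal volume.
\end{theorem}

The case of unramified $b$ is due to Xiao and Zhu \cite{XZ}. For recent results in the affine flag variety see \cite{Sad}.

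In this paper we refine this equality of numbers to an equality of lattices. By the geometric Satake equivalence, every $v\in V_\mu$ defines a cohomology class $\tilde v$ on the closure of $X_\mu(b)$, with coefficients in the pullback of an intersection complex. A top-dimensional component $Z$ therefore has a \emph{class}
\[
\cl(Z)\colon V_\mu\to\Ql,\qquad v\mapsto\int_Z\tilde v,
\]
which depends only on its orbit. For $\GL_n$ and minuscule $\mu$, it records the Chern numbers of the Hodge bundle on $Z$.

Let $\theta$ be the automorphism of $\Gh$ induced by the Frobenius of $\Gr$. It is the product of conjugation by $\rho(q)$ with a pinned automorphism generating the Galois action. The Lang map $u\mapsto u^{-1}\theta(u)$ is an automorphism of the variety $\Uh_{\Ql}$, but in general not of $\Uh$.

\begin{definition}\label{def lattice}
Call $u\in\Uh(\bar\QQ_\ell)$ \emph{admissible} if $u^{-1}\theta(u)\in\Uh(\bar\ZZ_\ell)$. For a representation $V$ of $\Gh$, let $V(\lambda)^*$ be the group of linear forms $V\to\Zl$ that vanish on all $\Th^\sigma$-weight spaces other than $V(\lambda)$. We put
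\[
\Lambda(V,\lambda)=\{\xi\in V(\lambda)^*\mid \xi(uV)\subset\bar\ZZ_\ell\text{ for all admissible }u\}.
\]
\end{definition}

We say that $G$ is \emph{of linear type} if its adjoint group is a product of groups $\Res_{E/F}\PGL_n$.

\begin{theorem}\label{thm main}
Let $\mu$ be any dominant cocharacter, let $[b]\in B(G,\mu)$, and let $Z_1,\dots,Z_r$ represent the $J_b(F)$-orbits on $\Stop(X_\mu(b))$.
\begin{enumerate}
\item If $G$ is of linear type, then $\cl(Z_1),\dots,\cl(Z_r)$ is a $\Zl$-basis of $\Lambda(V_\mu,\lambda)$.
\item If $\cha F=p$ and $G$ is arbitrary, then it is a basis of a sublattice of finite index in $\Lambda(V_\mu,\lambda)$.
\item Let $\cha F=p$ and let $G$ be split. There is a constant $c$, independent of $\mu$ and $b$, such that the index in (2) is $1$ whenever the Newton point $\nu_b$ has centraliser of linear type and $\langle\alpha,\nu_b\rangle\notin(0,c)$ for all simple roots $\alpha$.
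\end{enumerate}
\end{theorem}

The covolume of the lattice can be read off from the character of $V_\mu$.

\begin{theorem}\label{thm index}
Let $G$ be split and $[b]\in B(G,\mu)$. The index of $\Lambda(V_\mu,\lambda)$ in $V_\mu(\lambda)^*$ is the $\ell$-part of
\[
H_{\mu,b}=\prod_{\alpha>0}\bigl(q^{\langle\rho,\alpha\rangle}-1\bigr)^{\zeta_\alpha},\qquad \zeta_\alpha=\sum_{m\ge1}\operatorname{rk}V_\mu(\lambda-m\alpha),
\]
where $\alpha$ runs over the positive roots of $\Gh$.
\end{theorem}

\begin{corollary}
Let $G=\GL_n$ and $[b]\in B(G,\mu)$. For every $\ell\neq p$ the map
\[
\cl\colon\Zl[J_b(F)\backslash\Stop(X_\mu(b))]\to V_\mu(\lambda)^*
\]
is injective, and the order of its cokernel is the $\ell$-part of $H_{\mu,b}$. For every split group in equal characteristic the map is injective, and the order of its cokernel is divisible by the $\ell$-part of $H_{\mu,b}$.
\end{corollary}

\begin{remark}
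(a) For $\GL_n$ and minuscule $\mu$, the corollary says that the class of a component is a single Schubert class multiplied, up to sign and a power of $p$, by $\prod(q^h-1)$. Here $h$ runs over the hook lengths of the corresponding partition. For $\GL_3$, $\mu=(2,0,-1)$ and $b$ of slope $1/3$, there are two orbits of surfaces and $H_{\mu,b}=(q-1)^2(q^2-1)$.

(b) Part (1) of Theorem~\ref{thm main} holds in both characteristics and covers every superbasic $b$. We expect the classes to form a basis of $\Lambda(V_\mu,\lambda)$ for all $G$, $\mu$ and $b$, but we prove this only in cases (1) and (3). Theorem~\ref{thm known} is an input to our proofs.

(c) The closest earlier work is that of Xiao and Zhu. The use of partial Frobenius maps in Section~\ref{sec rot} is taken from \cite{XZ}. For basic unramified $b$ they study the intersection matrix of the components on a Shimura variety, using vector-valued class functions on $\Gh$. The determinant formula of \cite{XZ2} for such functions is the model for Theorem~\ref{thm index}. Chern numbers of supersingular components in small genus are studied in \cite{vdGH}. Section~\ref{sec lattice} follows ideas of Broer \cite{Bro}, and the cyclic lattices of Section~\ref{sec linear} come from \cite{dJO} and \cite{Vie08}. Reduction to the superbasic case goes back to \cite{GHKR06}. The form it takes here, a degeneration along a moving point, is suggested by the central sheaves of \cite{Gai} and \cite{AB}.
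\end{remark}

\section{The cycle class map}

We pass to perfections whenever convenient, and always do so if $\cha F=0$. The fundamental class of a perfect variety is defined up to a power of $p$. This is a unit in $\Zl$, so the ambiguity affects none of our statements. A \emph{representation} is a $\Gh$-module which is free of finite rank over $\Zl$.

\subsection{The weight $\lambda$}\label{sec weight}
Let $\nu=w_0\nu_b$ be the antidominant Newton point of $b$. Exactly as in \cite[\S2.1]{HV}, there is a unique $\lambda\in X^*(\Th^\sigma)$ lifting the Kottwitz point of $b$ such that $\langle\lambda-\nu,\omega\rangle\in(-1,0]$ for all relative fundamental coweights $\omega$ of $\Gh$. It is the largest lift whose $\sigma$-average is $\le\nu$. If $b$ lies in a standard Levi subgroup $M$ and has $M$-antidominant Newton point $\nu$, then $M$ and $G$ give the same $\lambda$, by the proof of \cite[Lemma~2.4]{HV}. For $M=\Cent_G(\nu_b)$, the element $w_0w_{0,M}$ maps $\nu_b$ to $\nu$ and the simple roots of $M$ to simple roots. Hence it maps $\lambda_G(b)$ to $\lambda$. Since $\defect_G(b)=\langle2\rho,\nu_b-\lambda_G(b)\rangle$ by \cite[\S3]{Ham}, the dimension formula of \cite{GHKR06,Vie06,Ham,Zhu} reads
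\begin{equation}\label{eq dim}
\dim X_\mu(b)=\langle\rho,\mu-\nu_b\rangle-\tfrac12\defect_G(b)=\langle\rho,\mu+\lambda\rangle.
\end{equation}

\subsection{Cycles and their classes}
The geometric Satake equivalence \cite{MV,Zhu,Yu} attaches to a representation $V$ a $K$-equivariant perverse $\Zl$-sheaf $S_V$ on $\Gr$ with $H^*(\Gr,S_V)=V$. The weight $\gamma$ sits in degree $\langle2\rho,\gamma\rangle$, and $V_\mu$ corresponds to the perverse extension by zero from the orbit $\Gr_\mu$. Rationally, every $v\in V$ lifts to $K$-equivariant cohomology, and the tensor structure of $H^*$ is given by products of such lifts.

The pair $(x,b\sigma x)$ defines a morphism $\Gr\to[K\backslash\Gr]$. Let $\Scal_V$ be the pullback of $S_V$. For a bounded closed subset $Y\subset\Gr$ let $\tilde v\in H^*(Y,\Scal_V)_\QQ$ be the pullback of a lift of $v$. It does not depend on the lift, because the $K$-torsor over $\Gr$ has trivial rational characteristic classes. (Their $T$-equivariant versions take the same value at all fixed points.)

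Put $\delta=\langle2\rho,\lambda\rangle$. By \eqref{eq dim} and perversity, $\Scal_V$ has no compactly supported cohomology in degrees $>\delta$. A \emph{cycle} for $(V,b)$ supported on $Y$ is a linear form $a\colon H^\delta(Y,\Scal_V)\to\Zl$. Its class is the form $\cl(a)\colon v\mapsto a(\tilde v)$ on $V$, where $a$ is extended by zero to the other degrees.

Suppose that $V=V_{\mu_1}\otimes\dots\otimes V_{\mu_s}$. Then $H^*(Y,\Scal_V)$ is computed on the variety of \emph{chains}
\[
(x_0,\dots,x_s),\qquad x_0\in Y,\quad x_s=b\sigma x_0,\quad \inv(x_{i-1},x_i)\le\mu_i,
\]
with coefficients in the product of the pullbacks of the $S_{V_{\mu_i}}$. By \eqref{eq dim} and the semismallness of convolution, the stratum with relative positions $\mu_i'$ has dimension at most $\langle\rho,\lambda+\sum\mu_i'\rangle$. Unless all $\mu_i'=\mu_i$, the coefficients on it lie in degrees $\le-\langle2\rho,\sum\mu_i'\rangle-2$. Hence
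\begin{equation}\label{eq top}
H^\delta(Y,\Scal_V)=H^{2d}_c(\text{open stratum},\Zl),\qquad d=\langle\rho,\lambda+\textstyle\sum\mu_i\rangle,
\end{equation}
and the same holds on each closed subvariety of chains. So every irreducible $d$-dimensional variety $Z$ of chains is a cycle. For $s=1$ this defines the class $\cl(Z)$ of the introduction. It is unchanged by translation by $G(L)$, with the corresponding change of $b$.

We also use the group of invariant cycles
\[
C(V)=\Hom_{J_b(F)}\bigl(H^\delta_c(\operatorname{supp}\Scal_V,\Scal_V),\Zl\bigr).
\]
This is a contravariant left exact functor, and $C(V_\mu)$ has a basis consisting of the sums over the orbits of components. Average over $J_b(F)$, using the Haar measure that gives volume $1$ to the stabilisers in Theorem~\ref{thm known}. This maps cycles to $C(V)_\QQ$, functorially in $V$, and maps a component to the sum over its orbit. Decomposing $V_\QQ$ into irreducibles, we see that $\cl$ factors through a unique linear map $C(V)_\QQ\to V^*_\QQ$, again denoted $\cl$.

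\subsection{Partial Frobenius}\label{sec rot}
Define $V^\sigma$ by $S_{V^\sigma}=\sigma^*S_V$. Pullback gives an isomorphism of $\Zl$-modules $\sigma^*\colon V\to V^\sigma$, and $\theta$ is defined by $\sigma^*(hv)=\theta(h)\sigma^*(v)$. The description of $\theta$ in the introduction refers to the pinning given by the first Chern class of an ample line bundle, which $\sigma^*$ multiplies by $q$.

The map $(x_0,x_1,b\sigma x_0)\mapsto(x_1,b\sigma x_0,b\sigma x_1)$ is a $J_b(F)$-equivariant automorphism of the perfect space of chains. It identifies the cycles for $V_2\otimes V_1$ with those for $V_1^\sigma\otimes V_2$, and likewise for invariant cycles. We call this \emph{rotation}. By the definition of $\tilde v$, the classes $\xi'$ and $\xi$ of corresponding cycles satisfy, up to a Koszul sign,
\begin{equation}\label{eq rot}
\xi'(v_2\otimes v_1)=\xi(\sigma^*v_1\otimes v_2).
\end{equation}
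If $n=u^{-1}\theta(u)$, this gives $\xi'(u(v_2\otimes v_1))=\xi(u(n\sigma^*v_1\otimes v_2))$. Therefore
\begin{equation}\label{eq rotlattice}
\xi'\in\Lambda(V_2\otimes V_1,\lambda)\iff\xi\in\Lambda(V_1^\sigma\otimes V_2,\lambda).
\end{equation}

Let $\Ccal\subset\Ocal(\Gh)_\QQ$ be the set of functions $h\mapsto\cl(a)(hv)$, for all $V$, all $a\in C(V)$ and all $v\in V$. It is a $\Zl$-module, stable under right translation.

\begin{lemma}\label{lem hecke}
\begin{enumerate}
\item $\Ccal$ is a module over $\Ocal(\Gh)$, acting by pullback along $h\mapsto h^{-1}\theta(h)$.
\item There is a non-empty set $\Gamma\subset X^*(\Th^\sigma)$ such that $\cl(C(V)_\QQ)=\bigoplus_{\gamma\in\Gamma}V(\gamma)^*_\QQ$ for all $V$.
\item If $\lambda\in\Gamma$, then $\cl\colon C(V)_\QQ\to V(\lambda)^*_\QQ$ is an isomorphism for all $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in C(V)$. Pull it back along the evaluation map $V_1^\sigma\otimes(V_1^\sigma)^*\otimes V\to V$ and rotate. By \eqref{eq rot}, the function attached to the resulting invariant cycle and to $w^*\otimes v\otimes w$ is
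\[
h\mapsto\langle w^*,h^{-1}\theta(h)\sigma^*w\rangle\cdot\cl(a)(hv).
\]
Every element of $\Ocal(\Gh)$ is a matrix coefficient of some $V_1^\sigma$, and (1) follows.

(2) Over $\Ql$, a power of $\theta$ is conjugation by $\rho(q^m)$ with $m>0$. So $\theta$ is semisimple with fixed group $\Th^\sigma$, and $h\mapsto h^{-1}\theta(h)$ is a closed embedding of $\Th^\sigma\backslash\Gh$. Thus $\Ccal_\QQ$ is an equivariant $\Ocal(\Th^\sigma\backslash\Gh)_\QQ$-submodule of $\Ocal(\Gh)_\QQ$. Such submodules correspond to subrepresentations of the regular representation of $\Th^\sigma$, that is, to sets $\Gamma$ of characters. The formula follows by complete reducibility.

To see that $\Gamma\neq\emptyset$, take a component $Z$ of dimension $d$. Let $\Lcal$ be the ample determinant line bundle of the adjoint representation. Its equivariant first Chern class pulls back along $(x,b\sigma x)$ to $(q-1)c_1(\Lcal)$. So $(q-1)^d\deg_\Lcal Z\ne0$ is a value of $\cl(Z)$.

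(3) By Theorem~\ref{thm known}, the rank of $C(V_\mu)$ is at most that of $V_\mu(\lambda)$ for every $\mu$. Hence $\Gamma=\{\lambda\}$ and $\cl$ is injective.
\end{proof}

\subsection{Change of group}\label{sec change}
A homomorphism inducing an isomorphism of adjoint groups identifies connected components of the affine Grassmannians up to universal homeomorphism, and with them the non-empty pieces of $X_\mu(b)$. These pieces are permuted transitively by $J_b(F)$; see \cite[\S3.1]{HV}. The identification respects $V_\mu(\lambda)$, $\Uh$, $\theta$ and the classes $\tilde v$. So Theorems~\ref{thm main} and~\ref{thm index} depend only on the adjoint group. Replacing $G$ by an unramified $z$-extension of its adjoint group, \emph{we assume from now on that $G$ has connected centre and simply connected derived group}. The same then holds for $\Gh$.

Let $P=MN$ be a standard parabolic subgroup, and let $\kappa$ be antidominant for $G$. The Schubert variety $\Gr_{M,\le\kappa}$ of $M$ through $\kappa(\epsilon)$ is the intersection of the support of $S_{V_\kappa}$ with the $N(L)$-orbit of a connected component of $\Gr_M$. The constant term functor corresponds to restriction to $\Mh$. So $S_{V_\kappa}$ restricts on $\Gr_{M,\le\kappa}$ to a shift of the sheaf of the Weyl module $V^M_\kappa$ of $\Mh$. The induced map on cohomology is the projection
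\begin{equation}\label{eq pr}
\mathrm{pr}\colon V_\kappa\to V_\kappa^M
\end{equation}
to the lowest weight space for the centre of $\Mh$. It is invariant under the unipotent radical of $\hat P$. Now let $b\in M(L)$ have $M$-antidominant Newton point $\nu$. By \eqref{eq dim}, a top-dimensional component of the affine Deligne-Lusztig variety for $(M,\kappa,b)$ has dimension $\langle\rho,\lambda-\kappa\rangle$. It is therefore also top-dimensional for $G$, and its class for $G$ is its class for $M$ composed with $\mathrm{pr}$.

\section{The lattice in the split case}\label{sec lattice}

In this section $G$ is split, and roots are those of $\Gh$. Fix $t\in\Th(\Zl)$ such that $\theta$ is conjugation by $t$. Call a weight $\chi$ \emph{almost antidominant} if $\langle\chi,\alpha^\vee\rangle\le1$ for all $\alpha>0$. Let $\chi_-$ be the antidominant conjugate of $\chi$, and $\nabla(\chi_-)$ the dual Weyl module with this lowest weight.

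\begin{lemma}
The weight $\lambda$ is almost antidominant.
\end{lemma}
\begin{proof}
Suppose that $\langle\lambda,\alpha^\vee\rangle\ge2$ with $\alpha>0$. Then $\kappa=(\lambda-\alpha)_\dom$ is strictly smaller than $\lambda_\dom$, so $V_\kappa(\lambda)=0$. But $w_0\kappa\le\lambda-\alpha\le\nu$, so $[b]\in B(G,\kappa)$. This contradicts Theorem~\ref{thm known}.
\end{proof}

\subsection{Line bundles on the Grothendieck-Springer space}
Let
\[
\Xcal=\{(g,\Bh h)\in\Gh\times\Bh\backslash\Gh\mid hgh^{-1}\in\Bh\}.
\]
It is smooth over $\Th$, and we write $\Xcal_t$ for the fibre over $t$. Let $\Lcal_\chi$ be the line bundle whose sections are the functions with $\varphi(g,\beta h)=\chi(\beta)\varphi(g,h)$ for $\beta\in\Bh$. Put $\Mcal(t,\chi)=H^0(\Xcal_t,\Lcal_\chi)$.

Over $\Ql$, the map $h\mapsto(h^{-1}th,\Bh h)$ identifies $\Xcal_t$ with $\Th\backslash\Gh$. This embeds $\Mcal(t,\chi)$ into $\Ocal(\Gh)_\QQ$. As $h^{-1}th=h^{-1}\theta(h)t$, its $\Ocal(\Gh)$-module structure is that of Lemma~\ref{lem hecke}, up to translation by $t$. A $\Gh$-map $V\to\Mcal(t,\lambda)$ is the same as a morphism $f\colon t\Uh\to V^*$ with
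\begin{equation}\label{eq equiv}
f(\beta g\beta^{-1})=\lambda(\beta)\,f(g)\circ\beta^{-1}\qquad(\beta\in\Bh).
\end{equation}
Such an $f$ is determined by $\xi=f(t)\in V(\lambda)^*$, through $f(u^{-1}tu)=\xi\circ u$. A polynomial over $\Ql$ is integral if and only if its values at all $\bar\ZZ_\ell$-points are. Hence
\begin{equation}\label{eq LM}
\Lambda(V,\lambda)=\Hom_{\Gh}(V,\Mcal(t,\lambda)),
\end{equation}
where $\xi$ sends $v$ to the function $h\mapsto\xi(hv)$.

\begin{lemma}\label{lem refl}
Let $\alpha$ be simple with $\langle\chi,\alpha^\vee\rangle=1$. There is a $\Gh$-equivariant isomorphism $R\Gamma(\Xcal,\Lcal_\chi)\cong R\Gamma(\Xcal,\Lcal_{s_\alpha\chi})$ which is $\Ocal(\Gh)$-linear and $s_\alpha$-semilinear over $\Ocal(\Th)$.
\end{lemma}
\begin{proof}
The minimal parabolic of $\alpha$ has a representation $E$ of rank two with weights $\chi$ and $s_\alpha\chi$. The map from $\Xcal$ to the analogous space for this parabolic is locally a base change of
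\[
\pi\colon D=\{(g,l)\in\End(E)\times\mathbb P(E)\mid gl\subset l\}\to\End(E).
\]
The two line bundles come from $l$ and $E/l$. Now $D$ is the zero divisor of a section of $\Ocal(2)$, and remains a divisor after the base change. By the Koszul resolution, both derived direct images are vector bundles of rank two in degree $0$, compatibly with the base change.

Let $t_1,t_2$ be the eigenvalues of $g$ on $l$ and $E/l$. The projection $E\to\pi_*(E/l)$ and the map $g-t_2\colon E\to\pi_*l$ are isomorphisms away from the scalar matrices. These have codimension three, so both maps are isomorphisms everywhere. They transport the endomorphism $g$ of $E$ to $t_2$ and to $t_1$, respectively. Since $\Ocal(\Th)$ is generated over its $s_\alpha$-invariants by $t_1=\chi$, the lemma follows.
\end{proof}

In the lemma, $s_\alpha\chi=\chi-\alpha$ is almost antidominant if $\chi$ is. So finitely many such steps lead from an almost antidominant $\chi$ to $\chi_-$.

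\begin{proposition}\label{prop van}
Let $\chi$ be almost antidominant. Then $H^i(\Xcal_{t'},\Lcal_\chi)=0$ for $i>0$ and all $t'\in\Th(\Zl)$. The $\Ocal(\Th)$-module $\Hom_{\Gh}(V_\mu,H^0(\Xcal,\Lcal_\chi))$ is finite projective, and its fibre at $t'$ is $\Hom_{\Gh}(V_\mu,\Mcal(t',\chi))$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem refl} we may assume that $\chi$ is antidominant. We have
\[
R\Hom_{\Gh}(V_\mu,R\Gamma(\Xcal,\Lcal_\chi))=R\Gamma(\Bh,\Ocal(\Bh)\otimes V_\mu^*\otimes\chi),
\]
where $\Bh$ acts on itself by conjugation. The right hand side is the weight zero part of the normalised Hochschild complex of $\Uh$. For weight reasons, this is a bounded complex of finite free $\Ocal(\Th)$-modules in degrees $\ge0$.

Over an algebraically closed field we use the following results of van der Kallen and Mathieu on dual Joseph modules $P$ and minimal relative Schubert modules $Q$; see \cite{vdK89,Mat,vdK93}.
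\begin{itemize}
\item The $\Bh\times\Bh$-module $\Ocal(\Bh)$ has an exhaustive filtration with quotients of the form $P\boxtimes Q$.
\item $H^i(\Bh,P\otimes Q)=0$ for $i>0$.
\item The class of modules filtered by dual Joseph modules is stable under tensoring with dual Weyl modules, and with characters whose induction to $\Gh$ is non-zero.
\end{itemize}
They show that our complex is exact in positive degrees over $\FF_\ell$ and over $\Ql$, hence over $\Zl$. So its $H^0$ is projective and commutes with base change, and every base change of it is exact in positive degrees. Finally, $\Ocal(\Gh)$ is filtered by dual Weyl modules. Replacing $V_\mu^*$ by $\Ocal(\Gh)$ gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm index}]
For $\chi=\lambda$, the projective module $\mathcal J$ of the proposition consists of the morphisms $f\colon\Bh\to V_\mu^*$ satisfying \eqref{eq equiv}. Restriction to $\Th$ gives a map $\mathcal J\to V_\mu(\lambda)^*\otimes\Ocal(\Th)$. By \eqref{eq LM}, its fibre at $t$ is the inclusion of $\Lambda(V_\mu,\lambda)$. It suffices to show that its determinant generates the ideal $\prod_{\alpha>0}(\alpha-1)^{\zeta_\alpha}$. We check this over the local ring $R$ at each prime of height one. Let $s\in\Th(R)$ be the tautological point.

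If all $\alpha(s)-1$ are units, then $u\mapsto u^{-1}su$ is an isomorphism $\Uh_R\to s\Uh_R$, and our map is an isomorphism. Otherwise $R$ has residue characteristic $0$, and $\varpi=\alpha(s)-1$ is a uniformiser for exactly one $\alpha>0$. By induction on the height, conjugation by the product of the other root subgroups gives an isomorphism $\prod_{\beta\ne\alpha}\Uh_\beta\times s\Uh_\alpha\to s\Uh$ over $R$. Hence $\xi\in V_\mu(\lambda)^*\otimes R$ comes from $\mathcal J\otimes R$ if and only if $\xi\circ\exp(ye_\alpha/\varpi)$ is integral as a polynomial in $y$. This means that $\xi\circ e_\alpha^m$ is divisible by $\varpi^m$ for all $m\geq 1$. The images of the maps $e_\alpha^m\colon V_\mu(\lambda-m\alpha)_\QQ\to V_\mu(\lambda)_\QQ$ form a decreasing sequence, so the colength is the sum of their ranks. These maps are injective because $\langle\lambda,\alpha^\vee\rangle\le1$. The colength is therefore $\zeta_\alpha$.
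\end{proof}

\subsection{Generators}
\begin{proposition}\label{prop gen}
In each of the following cases, the $\Ocal(\Gh)$-module $\Mcal(t,\chi)$ is generated by the image of a $\Gh$-map $\nabla(\chi_-)\to\Mcal(t,\chi)$.
\begin{enumerate}
\item $G$ is of linear type and $\chi$ is almost antidominant.
\item $\chi=\chi_0+\eta$, where $M$ is a standard Levi subgroup of linear type, $\chi_0$ is a fixed almost antidominant weight for $\Mh$, and $\eta\in X^*(\Mh)$ is sufficiently negative on all simple coroots outside $\Mh$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem refl} we may assume that $\chi$ is antidominant, at the cost of replacing $t$ by a Weyl conjugate. Let $O\subset\Gh$ be the fibre of the Steinberg map through $t$. It is flat over $\Zl$ with reduced special fibre \cite{Ste}, so $\Ocal(O)$ is integrally closed in $\Ocal(O)_\QQ$. The map $\Xcal_t\to O$ is proper and is an isomorphism over $\Ql$. Hence $\Mcal(t,0)=\Ocal(O)$, which settles the case where $\chi$ is a character of $\Gh$.

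Otherwise write $\chi=\chi'+\omega$ with $\chi'$ antidominant and $\omega$ antidominant, minuscule and non-central. The kernel of $\nabla(\omega)\otimes\Lcal_{\chi'}\to\Lcal_\chi$ is filtered by line bundles $\Lcal_{\chi'+\gamma}$ with $\gamma\in W\omega$. These weights are almost antidominant. By Proposition~\ref{prop van}, the map $\nabla(\omega)\otimes\Mcal(t,\chi')\to\Mcal(t,\chi)$ is surjective. By induction, $\Mcal(t,\chi)$ is generated by $H^0(\Bh\backslash\Gh,\Lcal_\chi)=\nabla(\chi)$.

(2) Consider $\pi\colon\Xcal_t\to\Gh\times\hat P\backslash\Gh$. Let $\mathcal E$ be the vector bundle on $\hat P\backslash\Gh$ attached to the dual Weyl module of $\Mh$ with extremal weight $\chi_0$. Over the base point of $\hat P\backslash\Gh$, the space $\Xcal_t$ is the product of its analogue for $\Mh$ with the unipotent radical of $\hat P$. So (1) for $\Mh$ gives an equivariant surjection $\Ocal\boxtimes\mathcal E\to\pi_*\Lcal_{\chi_0}$. After twisting by $\Lcal_\eta$ it is surjective on global sections, by Serre vanishing. Finally $H^0(\mathcal E\otimes\Lcal_\eta)=\nabla(\chi_-)$.
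\end{proof}

\section{Irreducible components for groups of linear type}\label{sec linear}

\subsection{Weil restrictions}\label{sec weil}
Let $G=\Res_{E/F}\GL_n$ with $E/F$ unramified of degree $m$. A point of $\Gr$ is a tuple of lattices $(D_i)_{i\in\ZZ/m}$, indexed so that $\Phi=b\sigma$ raises the index by one. We attach to it the chain
\[
(D_0,\Phi D_{-1},\Phi^2D_{-2},\dots,\Phi^mD_0)
\]
for $\GL_n$ over $E$. This identifies $X_\mu(b)$ with the open stratum of a variety of chains, compatibly with $J_b(F)$ and $\lambda$. The step from $\Phi^iD_{-i}$ to $\Phi^{i+1}D_{-i-1}$ is the image under $\Phi^i$ of the pair $(D_{-i},\Phi D_{-i-1})$. So the classes $\tilde v$ for the two groups agree if we restrict representations along
\[
j\colon\GL_n\to\Gh=\GL_n^m,\qquad j(h)=h\,\theta^{-1}(h)\cdots\theta^{1-m}(h),
\]
where $h$ lies in the factor with index $0$. We have $j(u)^{-1}\theta(j(u))=\theta^{1-m}(u^{-1}\theta^m(u))$. Comparing the $m$ factors one after another, we see that the admissible elements of $\Uh$ are the products $j(u)u'$ with $u$ admissible for $\GL_n$ over $E$ and $u'\in\Uh(\bar\ZZ_\ell)$. Hence
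\begin{equation}\label{eq weil}
\Lambda(V,\lambda)=\Lambda(j^*V,\lambda).
\end{equation}

\subsection{An integral cohomology class}
\begin{lemma}\label{lem chern}
Let $G$ be of linear type. There are an admissible $u_0\in\Uh(\Ql)$ and a class $\mathbf c\in\prod_iH^{2i}(\Gr,\Zl)$ such that for all $b$ and $V$:
\begin{enumerate}
\item $\mathbf c\cup\tilde v=\widetilde{u_0v}$ for all $v\in V$;
\item a form $\xi\in V(\lambda)_\QQ^*$ lies in $\Lambda(V,\lambda)$ as soon as $\xi(u_0V)\subset\Zl$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Sections~\ref{sec change} and~\ref{sec weil} it suffices to construct $u_0$ and $\mathbf c$ for $\GL_n$. The argument for (2) below applies equally to products.

Let $D'\subset D$ be families of lattices over $Y$, of colength $r$. For $a\gg0$, the inclusion $D'/\epsilon^aD\subset D/\epsilon^aD$ is one of families of affine spaces, on which $\GG_m$ acts through Teichm\"uller representatives. Their direct images with proper supports are shifted local systems of rank one. This can be checked after a proper surjective base change over which $D/D'$ is filtered by vector bundles. The restriction map between them is an equivariant Euler class $\sum c_iz^{r-i}\in H^{2r}(Y\times B\GG_m,\Zl)$, which we normalise by $c_0=1$. Put $c(D/D')=\sum c_i$. This is multiplicative in chains of lattices, and it is the total Chern class of $D/D'$ if $\epsilon D\subset D'$. We extend it multiplicatively to all pairs of lattices.

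In this way $c$ becomes a class on $[K\backslash\Gr]$. As in \cite{Gin}, multiplicativity means that cup product with $c$ is a tensor automorphism of the fibre functor, that is, an element $n_0\in\Gh(\Ql)$. On $H^*(\mathbb P^{n-1})$ we find $n_0=1+e$, where $e$ is the standard regular nilpotent matrix.

Let $\mathbf c=c(\Ocal_L^n/D)$, where $D$ is the universal lattice on $\Gr$. Any other constant lattice in place of $\Ocal_L^n$ gives the same class. Write $\log\mathbf c=\sum\gamma_i$ with $\gamma_i$ of degree $2i$, and $\log n_0=\sum a_ie^i$. Since $\sigma^*\gamma_i=q^i\gamma_i$, we have
\[
\log c(D/b\sigma D)=\sum(q^i-1)\gamma_i.
\]
So $a_ie^i$ acts on the classes $\tilde v$ as cup product with $(q^i-1)\gamma_i$. Thus $u_0=\exp\sum a_ie^i/(q^i-1)$ satisfies (1), and $u_0^{-1}\theta(u_0)=n_0$.

For (2), consider the polynomial function $f(u^{-1}tu)=\xi\circ u$ on $t\Uh_{\Ql}$. It is integral at $n_0t$. By \eqref{eq equiv} it is integral at all $\Bh(\bar\ZZ_\ell)$-conjugates of $n_0t$. Modulo $\ell$ the matrix $n_0t$ is cyclic, so its centraliser has dimension $n$ and its $\Bh$-orbit is dense in $t\Uh_{\bar\FF_\ell}$. Hence $f$ has integral coefficients.
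\end{proof}

\begin{remark}\label{rem lift}
Let $M\subset G$ be a Levi subgroup of linear type. Its derived group is geometrically a product of special linear groups, so $H^*(BM,\Zl)$ is free and even. On each component of $\Gr$, the cohomology of $S_V$ lies in degrees of a single parity. Hence every $v\in V$ lifts to $M(\Ocal_L)$-equivariant cohomology with $\Zl$-coefficients. If $b\in M(L)$ and $Y\subset\Gr_M$, it follows that $\tilde v$ comes from an integral class on $Y$.
\end{remark}

\subsection{The minuscule case}
In this subsection $G=\GL_n$ and $\mu=(1^r,0^{n-r})$. Let $[b]\in B(G,\mu)$ and $d=\dim X_\mu(b)$. There is a single orbit of top-dimensional components. Let $Z$ be one of them, and let $v_-\in V_\mu$ be the lowest weight vector $1\in H^0(\Gr_\mu)$.

\begin{lemma}\label{lem unit}
The number $\cl(Z)(u_0v_-)=\int_Z\mathbf c$ is a power of $p$.
\end{lemma}
\begin{proof}
Put $\Phi=b\sigma$ and $\Psi=\epsilon\Phi^{-1}$. Then $X_\mu(b)$ consists of the lattices stable under $\Phi$ and $\Psi$. Decompose $L^n$ into simple isocrystals. A summand of slope $m/h$ is spanned by vectors $e_i$, $i\in\ZZ$, with $\epsilon e_i=e_{i+h}$ and $\Phi e_i=e_{i+m}$. Let $D_0\in X_\mu(b)$ be the lattice with basis the $e_i$, $0\le i<h$, of all summands.

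For $v\in D_0$ let $\Delta(v)=\det(v,\Phi v,\dots,\Phi^{n-1}v)$, computed in this basis. It is non-zero for some $v$, by the cyclic vector lemma. For such $v$ write $\Phi^nv=\sum_{i=1}^na_i\Phi^{n-i}v$. The Newton polygon of this twisted polynomial is that of $b$. So $\val a_i\ge\max(0,r-n+i)$ and $\val a_n=r$. It follows that
\[
D(v)=\langle\Psi^rv,\dots,\Psi v,v,\Phi v,\dots,\Phi^{n-r-1}v\rangle
\]
is the smallest lattice in $X_\mu(b)$ containing $v$. Its colength in $D_0$ is $\val\Delta(v)-\binom r2$. The coefficient of $e_i$ in $\Phi^sv$ has valuation at least $(sm-i)/h$. Expanding the determinant, we find that the colength is at least
\[
\sum_{s=1}^{n}(s-1)\nu_{b,s}-\frac12\defect(b)-\binom r2=d.
\]

On a dense open subset of $D_0/\epsilon^aD_0$, for $a\gg0$, the colength takes its minimal value $d'\ge d$. Consider the variety of pairs $(D,v)$, where $D\in X_\mu(b)$ has colength $d'$ in $D_0$ and $v\in D/\epsilon^aD_0$. Its projection to $D_0/\epsilon^aD_0$ is proper, and it is bijective over this open subset. The component dominating $D_0/\epsilon^aD_0$ lies over a subvariety of $X_\mu(b)$ of dimension $d'$. Hence $d'=d$, and we may take this subvariety as $Z$. By the definition of the Euler class, $\int_Zc_d(D_0/D)$ is the degree of the projection, up to a power of $p$. The projection is generically bijective, so its degree is a power of $p$.
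\end{proof}

\begin{lemma}\label{lem weight}
The form $\cl(Z)$ lies in $V_\mu(\lambda)_\QQ^*$.
\end{lemma}
\begin{proof}
Let $v\in V_\mu(\gamma)$ with $\cl(Z)(v)\ne0$. Then $\langle\rho,\gamma\rangle=\langle\rho,\lambda\rangle$ for degree reasons. It suffices to show that $\langle\omega,\gamma\rangle\le\langle\omega,\nu\rangle$ for each fundamental weight $\omega$ of $G$, since this gives $\gamma\le\lambda$. We use $\Ql$-coefficients.

\smallskip\noindent{\it Step 1: a trace formula.} Let $I$ be the standard Iwahori subgroup. By \cite[\S\S6, 13]{GHKR10} we may assume that $b=\kappa(\epsilon)w$ with $w\in W$, and that every element of $IbI$ is $I$-$\sigma$-conjugate to $b$. Choose an $I$-orbit $Y^\circ\subset\Gr$ with $\dim(Y^\circ\cap X_\mu(b))=d$ which is minimal for the closure order. Let $\pi\colon Y\to\overline{Y^\circ}$ be a Bott--Samelson resolution. Put
\[
C^\circ=\{(y,y')\in Y^\circ\times Y^\circ\mid\inv(y,b\sigma y')=\mu\}.
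\]
For $i\in I$, the graph $\Gamma_i\subset Y\times Y$ meets $C^\circ$ in $Y^\circ\cap X_\mu(b\sigma(i))$. This is an $I$-translate of $Y^\circ\cap X_\mu(b)$, so it has dimension $d$. By Kleiman's theorem, for general $i$ some component of $C^\circ$ of dimension $\dim Y+d$ has non-empty proper intersection with $\Gamma_i$. Let $C$ be its closure in $Y\times Y$.

By the minimality of $Y^\circ$, the image in $\Gr$ of the intersection product $C\cdot\Gamma_i$ is a non-empty sum of top-dimensional components of $X_\mu(b\sigma(i))$ with positive coefficients. The pair $(\pi y,b\sigma\pi y')$ defines a class $\tilde v$ on $C$. As $\Gamma_i$ is homologous to the diagonal, the Lefschetz formula shows that
\[
A\colon H^*(Y)\to H^*(Y),\qquad A(a)=\mathrm{pr}_{2*}\bigl([C]\cap(\mathrm{pr}_1^*a\cup\tilde v)\bigr),
\]
has trace equal to a non-zero multiple of $\cl(Z)(v)$. In particular, $A$ is not nilpotent.

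\smallskip\noindent{\it Step 2: filtrations.} For $\chi\in W\omega$ choose a Borel subgroup $TU_\chi$ for which $\chi$ is dominant. Put $\beta_\chi(x)=\langle\chi,\tau\rangle$ for $x\in U_\chi(L)\tau(\epsilon)K$. The sets $\{\beta_\chi<s\}$ are closed. Let $H(\chi,s)$ be the kernel of the restriction from $H^*(Y)$ to $\{\beta_\chi\circ\pi<s\}$. We claim that
\begin{equation}\label{eq shift}
A\,H(\chi,s)\subset H\bigl(w^{-1}\chi,\ s+\langle\omega,\gamma\rangle-\langle\chi,\kappa\rangle\bigr).
\end{equation}

Let $Q=\{(y,x)\mid\inv(\pi y,x)=\mu\}$, and let $Q'\subset Q$ be given by $\beta_\chi(x)<s+\langle\omega,\gamma\rangle$. The varieties $Y$, $\Gr_\mu$ and $Q$ parametrise galleries. Fixing the $U_\chi(L)$-orbit of each member of a gallery decomposes them into $T$-stable iterated affine space bundles. The subsets defined by conditions on $\beta_\chi$ are unions of these pieces, so their compactly supported cohomology is even.

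Hence $a\in H(\chi,s)$ has a $T$-equivariant lift $a_T$ which vanishes on $\{\beta_\chi\circ\pi<s\}$. Likewise, the Schubert class $v$ has a lift $v_T$ which vanishes on $\Gr_\mu\cap\{\beta_\chi<\langle\omega,\gamma\rangle\}$. Write $v_T=\sum r_jv_j$ with $r_j\in H^*(BT)$ and $v_j\in H^*_K(\Gr_\mu)$. The class $\sum r_ja_Tv_j\in H_T^*(Q)$ lifts $a\cup\tilde v$. Over a $T$-fixed point $y$, the fibre of $Q$ is a translate of $\Gr_\mu$ by an element of $T(L)$, and the class restricts there to $a_T(y)v_T$. So it vanishes at all $T$-fixed points of $Q'$. As $H^*_T(Q')$ is free over $H^*(BT)$, it vanishes on $Q'$.

We have $\beta_\chi(b\sigma x)=\langle\chi,\kappa\rangle+\beta_{w^{-1}\chi}(x)$. Thus $\mathrm{pr}_1^*a\cup\tilde v$ comes from a class with compact support on the preimage under $\mathrm{pr}_2$ of the open set
\[
\{\beta_{w^{-1}\chi}\circ\pi\ge s+\langle\omega,\gamma\rangle-\langle\chi,\kappa\rangle\}\subset Y.
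\]
Poincar\'e duality on this smooth open set gives \eqref{eq shift}.

\smallskip\noindent{\it Step 3.} If $w^m=1$, then $\sum_{j=0}^{m-1}w^j\kappa=m\nu'$ for some $\nu'\in W\nu$. Choose $\chi$ with $\langle\chi,\nu'\rangle=\langle\omega,\nu\rangle$. By \eqref{eq shift}, $A^m$ maps $H(\chi,s)$ into $H(\chi,s+m\langle\omega,\gamma-\nu\rangle)$. This filtration is finite and $A$ is not nilpotent. Hence $\langle\omega,\gamma-\nu\rangle\le0$.
\end{proof}

\subsection{Construction of cycles}
\begin{proposition}\label{prop lower}
Let $G$ be split and $M$ a standard Levi subgroup of linear type. Let $b\in M(L)$ have $M$-antidominant Newton point $\nu$. Assume that $\lambda$ is minuscule for $M$ and $W_M$-conjugate to $\lambda_-$, and that $\Mcal(t,\lambda)$ is generated by the image of a $\Gh$-map from $\nabla(\lambda_-)$. Then for every $V$ the map $\cl$ embeds $C(V)$ into $V(\lambda)^*_\QQ$, and its image contains $\Lambda(V,\lambda)$.
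\end{proposition}
\begin{proof}
Let $Z_0$ be a top-dimensional component for $(M,\lambda_-,b)$. It is proper, and by Section~\ref{sec change} it is a top-dimensional component of $X_{\lambda_\dom}(b)$. The sheaf of $V_0=\nabla(\lambda_-)$ is constant on $Z_0$, up to shift. So the sum over the orbit of $Z_0$ lies in $C(V_0)$. Let $\xi_0$ be its class. Apply Lemmas~\ref{lem unit} and~\ref{lem weight} to the factors of $M$ and use \eqref{eq pr}. We find that $\xi_0\in V_0(\lambda)^*_\QQ$ and that $\xi_0(u_0v_-)$ is a unit, where $u_0$ is the element of Lemma~\ref{lem chern} for $M$ and $v_-$ generates $V_0(\lambda_-)$. In particular $\lambda\in\Gamma$, and Lemma~\ref{lem hecke}(3) gives the first assertion.

The generating map $V_0\to\Mcal(t,\lambda)$ corresponds under \eqref{eq LM} to some $\xi_1\in\Lambda(V_0,\lambda)$. As $V_0(\lambda)$ has rank one, $\xi_1=y\xi_0$ with $y\in\Ql$. Evaluating at $u_0v_-$ shows that $y\in\Zl$. By Lemma~\ref{lem hecke}(1) we obtain $\Mcal(t,\lambda)\subset\Ccal$.

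Now let $\xi\in\Lambda(V,\lambda)$. It defines a $\Gh$-map $V\to\Ccal$. By the definition of $\Ccal$, its image is contained in the image of the map $V'\to\Ccal$ defined by some $a'\in C(V')$. The representation $V''=V\times_\Ccal V'$ surjects onto $V$. The pullback of $a'$ to $V''$ has as class the pullback of $\xi$. Its restriction to $\ker(V''\to V)$ has class zero, and hence is zero. Since $C$ is left exact, it descends to an element of $C(V)$ with class $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(1)]
First let $G=\GL_n$. Let $M$ be the standard Levi subgroup whose blocks collect the slopes of $\nu$ with the same integral part. On the block with slopes in $[i,i+1)$, the entries of $\lambda$ lie in $\{i,i+1\}$. So $\lambda$ is minuscule for $M$ and $W_M$-conjugate to $\lambda_-$. By Proposition~\ref{prop gen}(1), we may apply Proposition~\ref{prop lower}. Conversely, for every cycle $a$ we have
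\[
\cl(a)(u_0v)=a(\mathbf c\cup\tilde v)\in\Zl
\]
by Lemma~\ref{lem chern}(1) and Remark~\ref{rem lift}. So $\cl(a)\in\Lambda(V,\lambda)$ by Lemma~\ref{lem chern}(2).

Let $V$ be a tensor product of Weyl modules. By \eqref{eq top}, $C(V)$ has a basis indexed by the orbits of top-dimensional varieties of chains. Their stabilisers have volume $1$, by Theorem~\ref{thm known} for $\GL_n$: each such variety dominates a top-dimensional component of some $X_{\mu'}(b)$, and it is singled out among those doing so by a component of a convolution fibre. So the class of a basis element is the class of a representative, and these classes form a basis of $\Lambda(V,\lambda)$.

By Section~\ref{sec weil} and \eqref{eq weil}, this proves the theorem for $\Res_{E/F}\GL_n$. For a product of groups both lattices are tensor products; for $\Lambda$ this follows from Lemma~\ref{lem chern}(2). We conclude by Section~\ref{sec change}.
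\end{proof}

\section{Reduction to the superbasic case}

Now let $F=\FF_q(\!(\epsilon)\!)$ and let $G$ be arbitrary. Choose a standard parabolic subgroup $P=MN$ over $F$ and a representative $b\in M(L)$ which is superbasic in $M$, with Newton point $\nu$. Then $M$ is of linear type; see \cite[\S\S4.1, 5]{HV}. Throughout, $\eta$ denotes a $\sigma$-invariant antidominant cocharacter of the centre of $M$. The weight attached to $b\eta(\epsilon)$ is $\lambda+\eta$. We degenerate a component for $b$ into a cycle for $b\eta(\epsilon)$, and then rotate that cycle into $\Gr_M$.

Let $v_\eta^*$ be the linear form on $V_\eta$ given by restriction to the point $\eta(\epsilon)$. It is the coefficient of a lowest weight vector $v_\eta$, and it is $\Uh$-invariant.

\begin{proposition}\label{prop degen}
Let $Z\in\Stop(X_\mu(b))$ have dimension $d$. There is a bounded subset $Y\subset\Gr$ with the following property. For every $\eta$, the form $\cl(Z)\otimes v_\eta^*$ on $V_\mu\otimes V_\eta$ is a sum of classes of irreducible $d$-dimensional varieties of chains $(x_0,x_1,b\eta(\epsilon)\sigma x_0)$ with $x_0,x_1\in Y$.
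\end{proposition}
\begin{proof}
Replace $Z$ by its closure in $\Gr$. Let $Y$ be bounded, closed and $K$-stable, and let it contain $Z$ and $b\sigma Z$. The group $G$ is defined over $\FF_q$. We view points of $\Gr$ as $G$-bundles on the affine line with coordinate $\epsilon$, trivialised away from $0$. For $\zeta\in k$ put $z_\zeta=\eta(\epsilon-\zeta)$. Multiplication by $z_\zeta$ turns a point of $\Gr$ into a bundle trivialised away from $0$ and $\zeta$.

Let $\zeta\ne0$. Choose $a\in\Ocal_L^\times$ with $(\epsilon-\zeta)\sigma(a)=a$, and put $h=\eta(a)\in K$. Then $z_\zeta b\sigma(h)=hb$ in $G(L)$. For $x\in Z$ put $x_0=hx$ and $x_1=hb\sigma x$. These points lie in $Y$ and satisfy the following closed conditions.
\begin{itemize}
\item[(i)] $\inv(x_0,x_1)\le\mu$.
\item[(ii)] The bundles $x_1$ and $z_\zeta\cdot b\sigma x_0$ agree away from $\zeta$, and their relative position at $\zeta$ is $\le\eta_\dom$.
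\end{itemize}

Only the residue of $a$ modulo a fixed power of $\epsilon$ matters. The pairs consisting of $\zeta$ and such a residue form a finite \'etale cover of $\GG_m$. Let $S$ be the normalisation of $\mathbb A^1$ in a connected component of this cover, and let $s_0\in S$ lie over $0$. Let $\Zcal\subset Y\times Y\times S$ be the closure of the set of all $(x_0,x_1,s)$ as above. The projection $\pi\colon\Zcal\to S$ is proper and flat of relative dimension $d$. By (i) and (ii), its fibre over $s_0$ consists of chains for $b\eta(\epsilon)$. Note that $d=\langle\rho,(\lambda+\eta)+\mu+\eta_\dom\rangle$ is the dimension occurring in \eqref{eq top} for these chains.

Pull back $S_{V_\mu}$ along the modification in (i) and $S_{V_\eta}$ along the one in (ii). Let $\mathcal G$ be the tensor product of the two pullbacks. Equivariant lifts of $v\in V_\mu$ and $w\in V_\eta$ give a class $\tilde v\cup\tilde w\in H^*(\Zcal,\mathcal G)_\QQ$. Let $\pi^\circ\colon\Zcal^\circ\to S$ be the open part where both relative positions are maximal. Applying \eqref{eq top} in each fibre, we see that the highest direct image of $\mathcal G$ is $R^{2d}\pi^\circ_!\Zl$. The trace map of the flat morphism $\pi^\circ$ commutes with base change. It turns $\tilde v\cup\tilde w$ into a section of the constant sheaf $\Ql$ on the connected curve $S$.

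At $s_0$, the value of this section is the sum, with multiplicities, of the classes of the components of $\Zcal_{s_0}$, evaluated at $v\otimes w$. Over $\zeta\ne0$, the fibre is a translate of $Z$, and the modification in (ii) is the constant one given by $\eta$. So the value there is $\cl(Z)(v)\,v_\eta^*(w)$.
\end{proof}

We call $\eta$ \emph{large} if it is sufficiently negative on all roots in $N$.

\begin{lemma}\label{lem mid}
For every bounded $Y\subset\Gr$ there is a bounded closed $Y_M\subset\Gr_M$ such that the following holds for large $\eta$ and $z=\eta(\epsilon)$. If $x,y\in Y$ and $\inv(x,z^2y)=2\eta_\dom$, then the unique point $x'$ with $\inv(x,x')=\inv(x',z^2y)=\eta_\dom$ lies in $zY_M$.
\end{lemma}
\begin{proof}
Write $x=nmK$ and $y=\bar nm'K$. Here $n\in N(L)$, $m,m'\in M(L)$, and $\bar n$ in the opposite unipotent radical $\bar N(L)$ range over bounded sets depending only on $Y$. For large $\eta$, the elements $z^{-1}n^{-1}z$ and $z\bar nz^{-1}$ lie in a congruence subgroup of arbitrarily high level. By the Iwahori decomposition of this subgroup, their product is $\bar n_1m_1n_1$ with factors of the same level. Hence
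\[
m^{-1}n^{-1}z^2\bar nm'=\bigl[m^{-1}(z\bar n_1z^{-1})m_1m\bigr]\cdot z^2m^{-1}m'\cdot\bigl[m'^{-1}(z^{-1}n_1z)m'\bigr],
\]
and both brackets lie in $K$. Let $\tau$ be the relative position of $m$ and $m'$ in $\Gr_M$. Then $2\eta+\tau\in W\cdot2\eta$. Since $\tau$ is bounded and $\eta$ is large, $\tau=0$. So we may take $m'=m$. Now $m^{-1}n^{-1}zm\in zK$ and $m^{-1}z\bar nm\in Kz$, so $x'=zmK$. The point $x'$ is unique because convolution is an isomorphism over the open orbit.
\end{proof}

\begin{lemma}\label{lem levi}
Let $b'=b\eta(\epsilon)$, and let $a$ be a cycle for $(V,b')$ supported on $Y\subset\Gr_M$. Assume that for all $x\in Y$ the $M$-antidominant representative of $\inv_M(x,b'\sigma x)$ is antidominant for $G$. Then $\cl(a)\in\Lambda(V,\lambda+\eta)$.
\end{lemma}
\begin{proof}
Let $u_0$ and $\mathbf c$ be as in Lemma~\ref{lem chern} for $M$. We claim that $\cl(a)$ has weight $\lambda+\eta$, that it is invariant under the unipotent radical of $\hat P$, and that
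\[
\cl(a)(u_0v)=a(\mathbf c\cup\tilde v).
\]
These statements are linear in $a$ and can be checked rationally. So we may assume that $V=V_\kappa$ with $\kappa$ antidominant, and that $a$ is a component contained in $Y$. By hypothesis it is then a top-dimensional component for $(M,\kappa,b')$. The claim follows from \eqref{eq pr}, together with Theorem~\ref{thm main}(1) and Lemma~\ref{lem chern}(1) for $M$.

By Remark~\ref{rem lift} we get $\cl(a)(u_0V)\subset\Zl$. By Lemma~\ref{lem chern}(2), $\cl(a)\circ u$ is integral for all $u$ that are admissible for $M$. For a general admissible $u\in\Uh$, the form $\cl(a)\circ u$ depends only on the image of $u$ in $\Mh$, and this image is admissible for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(2) and (3)]
Let $Z\in\Stop(X_\mu(b))$. Take $\eta$ large, and put $z=\eta(\epsilon)$ and $b'=bz^2$. Apply Proposition~\ref{prop degen} to $2\eta$, and let $Z'$ be one of the resulting varieties of chains. For dimension reasons, its generic point satisfies $\inv(x_1,z^2b\sigma x_0)=2\eta_\dom$. Insert the point $x_2=x'$ of Lemma~\ref{lem mid} and take the closure. This gives a variety $Z''$ of chains $(x_0,x_1,x_2,b'\sigma x_0)$ with $x_2\in zY_M$, where $Y_M$ does not depend on $\eta$. It is a cycle for $V_\mu\otimes V_\eta\otimes V_\eta$. The Cartan embedding $V_{2\eta}\to V_\eta\otimes V_\eta$ is an isomorphism of sheaves on the open orbit, so the class of $Z''$ restricts along it to the class of $Z'$.

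Rotate $Z''$ so that its chains start at $x_2$. The resulting cycle is supported on $zY_M$. For $x\in zY_M$, the position $\inv_M(x,b'\sigma x)$ differs from $2\eta$ by an amount bounded independently of $\eta$. So Lemma~\ref{lem levi} applies, with $2\eta$ in place of $\eta$. By \eqref{eq rotlattice}, the class of $Z''$ lies in $\Lambda(V_\mu\otimes V_\eta\otimes V_\eta,\lambda+2\eta)$. Restricting and summing over all $Z'$, we obtain
\[
\cl(Z)\otimes v_{2\eta}^*\in\Lambda(V_\mu\otimes V_{2\eta},\lambda+2\eta).
\]
The value of this form at $u(v\otimes v_{2\eta})$ is $\cl(Z)(uv)$. Hence $\cl(Z)\in\Lambda(V_\mu,\lambda)$. As this holds for all $\mu$, the non-empty set $\Gamma$ equals $\{\lambda\}$. Now Lemma~\ref{lem hecke}(3) gives (2).

For (3), let $M$ be the centraliser of $\nu$, and choose $b$ basic in $M$. As $M$ is of linear type, $\lambda$ is minuscule for $M$. So it lies in one of finitely many classes modulo $X^*(\Mh)$. The difference $\lambda-\nu$ is bounded. If $c$ is large enough, $\lambda$ is therefore $W_M$-conjugate to $\lambda_-$, and Proposition~\ref{prop gen}(2) applies to it. By Proposition~\ref{prop lower}, the span of the classes contains $\Lambda(V_\mu,\lambda)$. Together with (2), this proves (3).
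\end{proof}

\end{document}
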